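\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Nr}{\mathcal N}
\newcommand{\An}{\mathcal A}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[The Morse index of $n$-harmonic maps]{Linear bounds and stability under bubbling for the Morse index of $n$-harmonic maps}
\author{Claude}
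\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq3$ we prove that the Morse index plus nullity of a regular $n$-harmonic map from a closed $n$-manifold into an arbitrary closed manifold is at most a constant times its energy. The linear growth is optimal. We also prove that the eigenvalues of the second variation converge along bubbling sequences, so that index plus nullity is upper semicontinuous. These are the higher-dimensional counterparts of the Ejiri--Micallef bound and of the index stability theorem for harmonic maps from surfaces. No assumption is made on the set where the differential vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, and let $\Nr$ be a closed manifold, isometrically embedded in $\R^N$ with second fundamental form $\II$. The critical points of the conformally invariant energy
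\[
 E(u)\coloneqq\int_M|du|^n,\qquad u\colon M\to\Nr,
\]
are the $n$-harmonic maps. They are the weak solutions of
\begin{equation}\label{eq:system}
 \Div\bigl(|du|^{n-2}\nabla u\bigr)=|du|^{n-2}\sum_i\II(\partial_iu,\partial_iu),
\end{equation}
where $\partial_i$ denotes differentiation along an orthonormal frame. We work with \emph{regular} solutions, meaning those of class $C^{1,\alpha}$ for some $\alpha>0$. The second variation of $E/n$ at such a map is
\begin{equation}\label{eq:Q}
 Q_u(V)=\int_M|du|^{n-2}\Bigl(|\nabla V|^2+(n-2)\frac{\langle du,\nabla V\rangle^2}{|du|^2}
 -\sum_i\langle R^{\Nr}(V,\partial_iu)\partial_iu,V\rangle\Bigr).
\end{equation}
The Morse index $\Ind(u)$ is the largest dimension of a space of $C^1$ sections of $u^*T\Nr$ on which $Q_u$ is negative definite.

Sequences of bounded energy are compact only up to bubbling. Put $M_0=M$ and $M_i=\Sp^n=\R^n\cup\{\infty\}$ for $i\geq1$. We say that $u_k$ \emph{bubble converges} to regular $n$-harmonic maps $v_i\colon M_i\to\Nr$, $0\leq i\leq m$, some of which may be constant, if the following holds. There are finite sets $\Sigma_i\subset M_i$, containing $\infty$ for $i\geq1$, and maps $\Phi_k^0=\mathrm{id}$ and $\Phi_k^i(z)=\exp_{x_k^i}(r_k^iz)$ with $r_k^i\to0$, such that
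\begin{itemize}
\item[(B1)] $u_k\circ\Phi_k^i\to v_i$ in $C^1_{\rm loc}(M_i\setminus\Sigma_i)$;
\item[(B2)] for compact $K_i\subset M_i\setminus\Sigma_i$, the sets $\Phi_k^i(K_i)$ are pairwise disjoint for large $k$;
\item[(B3)] for every open $W\supset\bigcup_iv_i(\Sigma_i)$ there are compact $K_i\subset M_i\setminus\Sigma_i$ with $u_k\bigl(M\setminus\bigcup_i\Phi_k^i(K_i)\bigr)\subset W$ for large $k$.
\end{itemize}
Condition (B3) is the no-neck property. Every sequence of regular $n$-harmonic maps of bounded energy has a subsequence which converges in this sense; see Di Matteo--Lamm \cite[Theorem~1.3]{DL}, and Wang--Wei \cite{WW} for the energy identity.

On surfaces the index is well understood. Ejiri and Micallef \cite{EM} bounded the index of a closed minimal surface linearly by its area and genus; see also Cheng--Tysk \cite{CT}. The behaviour under bubbling was determined by Yin \cite{Yin}, Da Lio--Gianocca--Rivi\`ere \cite{DGR} and Hirsch--Lamm \cite{HL}. Writing $\Nul$ for the dimension of the space of Jacobi fields, one has the following.

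\begin{theorem}[\cite{DGR,HL,Yin}]\label{thm:2d}
Let $n=2$, and let the harmonic maps $u_k$ have bounded energy and bubble converge to $v_0,\dots,v_m$. Then
\[
 \limsup_{k\to\infty}\bigl(\Ind(u_k)+\Nul(u_k)\bigr)\leq\sum_{i=0}^m\bigl(\Ind(v_i)+\Nul(v_i)\bigr).
\]
\end{theorem}

For $n\geq3$, regular $n$-harmonic maps into general targets have recently been produced by min-max methods \cite{DL,MMS}. To our knowledge, neither an index bound in terms of the energy nor an analogue of Theorem~\ref{thm:2d} was known for them. There are two obstacles. An $n$-harmonic map need not be conformal, so the geometry of minimal submanifolds is not available. Moreover, $Q_u$ degenerates on $\{du=0\}$, and without a unique continuation theorem we cannot even exclude that this set has interior points or disconnects $M$.

Since $Q_u$ ignores the values of $V$ on that set, the nullity has to be defined on $M_u\coloneqq\{du\neq0\}$. Set
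\begin{equation}\label{eq:DI}
 D(V)\coloneqq\int_{M_u}|du|^{n-2}|dV|^2,\qquad I(V)\coloneqq\int_{M_u}|du|^n|V|^2,
\end{equation}
and let $H_u$ be the Hilbert space of all $V\in W^{1,2}_{\rm loc}(M_u,\R^N)$ with $V\in T_u\Nr$ almost everywhere and $D(V)+I(V)<\infty$. We define $\Nul(u)$ as the dimension of the kernel of $Q_u$ on $H_u$. For a constant map, index and nullity are then zero. For a nonconstant map, Lemma~\ref{lem:spectrum} shows that $Q_u$ has discrete spectrum
\[
 \lambda_1(u)\leq\lambda_2(u)\leq\dots\to\infty
\]
with respect to $I$, and that $\Ind(u)$ and $\Nul(u)$ count the negative and the zero eigenvalues. Our first result bounds the whole counting function.

\begin{theorem}\label{thm:bound}
Let $n\geq3$. There is $C=C(M,g,\Nr)$ such that every nonconstant regular $n$-harmonic map $u\colon M\to\Nr$ satisfies
\begin{equation}\label{eq:weyl}
 \#\{j:\lambda_j(u)\leq\lambda\}\leq C(1+\lambda)^{n/2}E(u)\qquad\text{for all }\lambda\geq0.
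\end{equation}
In particular,
\begin{equation}\label{eq:linear}
 \Ind(u)+\Nul(u)\leq C\,E(u).
\end{equation}
\end{theorem}

Neither exponent in \eqref{eq:weyl} can be lowered. Indeed, let $M=\R^n/(2\pi\mathbb Z)^n$, $\Nr=\Sp^2$ and $u=(\cos kx_1,\sin kx_1,0)$, so that $E(u)=(2\pi k)^n$. The variations $(0,0,\varphi)$ give the eigenvalues $|\xi|^2/k^2-1$, $\xi\in\mathbb Z^n$. At least $c_nk^n(1+\lambda)^{n/2}$ of them are less than $\lambda$.

Our second result extends Theorem~\ref{thm:2d} to all dimensions, in the stronger form of spectral convergence.

\begin{theorem}\label{thm:stability}
Let $n\geq3$, and let the nonconstant regular $n$-harmonic maps $u_k\colon M\to\Nr$ bubble converge to $v_0,\dots,v_m$. Let $\lambda_1^\infty\leq\lambda_2^\infty\leq\dots$ be the eigenvalues of all the nonconstant $v_i$, listed together with multiplicity. Then
\begin{equation}\label{eq:spectral}
 \lim_{k\to\infty}\lambda_j(u_k)=\lambda_j^\infty\qquad\text{for every }j.
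\end{equation}
Consequently, for all large $k$,
\begin{equation}\label{eq:stability}
 \sum_{i=0}^m\Ind(v_i)\leq\Ind(u_k)\leq\Ind(u_k)+\Nul(u_k)\leq\sum_{i=0}^m\bigl(\Ind(v_i)+\Nul(v_i)\bigr).
\end{equation}
\end{theorem}

In both proofs the Bochner formula lets us replace $V$ by $|du|^{n/2}V$, which lies in an unweighted Sobolev space. For Theorem~\ref{thm:bound} we cut $M$ into $O(E)$ necks and a remainder of conformal volume $O(E)$. On the necks, the Ricci curvature of the cylinder and the stress-energy tensor yield a Hardy inequality with the degenerate weight $|du|^n$. The Cwikel--Lieb--Rozenblum inequality then counts the eigenvalues. For Theorem~\ref{thm:stability} we show that eigensections cannot concentrate on the preimage of a small subset of the target. This disposes of the necks and of the critical sets of the limit maps at the same time.

\subsection*{Usage of AI}
The arguments and the text of this article were produced by an AI system. They have not been checked by a human referee.

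\section{The main computation}

From now on $n\geq3$. We use the Cwikel--Lieb--Rozenblum inequality in the following form, which is a consequence of the Sobolev inequality on $M$; see \cite{LS,LY}.

\begin{lemma}\label{lem:CLR}
Let $0\leq q\in L^{n/2}(M)$. If $\int_M(|d\Psi|^2+\Psi^2)\leq\int_Mq\Psi^2$ for all $\Psi$ in a linear subspace of $W^{1,2}(M)$, then this subspace has dimension at most $C(M,g)\int_Mq^{n/2}$.
\end{lemma}

Fix $\Lambda\geq1$ with $|\II(X,Y)|\leq\Lambda|X||Y|$, and fix $r_M\leq\frac12$ less than half the injectivity radius of $M$. Unless stated otherwise, constants depend only on $(M,g)$ and $\Nr$. In this section and the next, $u$ is a regular $n$-harmonic map and $\mu\coloneqq|du|^n\,\mathrm{dvol}$. By \eqref{eq:system},
\begin{equation}\label{eq:weak}
 \Bigl|\int_M|du|^{n-2}\langle du,d\xi\rangle\Bigr|\leq\Lambda\int_M|\xi|\dmu
 \qquad\text{for every Lipschitz }\xi\colon M\to\R^N.
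\end{equation}
On $M_u$ the system is nondegenerate, so $u$ is smooth there. On this set we define
\[
 f\coloneqq\log|du|,\qquad P_{ij}\coloneqq\frac{\langle\partial_iu,\partial_ju\rangle}{|du|^2},\qquad
 A\coloneqq\mathrm{Id}+(n-2)P.
\]
Thus $P\geq0$, $\tr P=1$ and $\mathrm{Id}\leq A\leq(n-1)\mathrm{Id}$. The equation, the measure $\mu$ and the forms $Q_u$, $D$, $I$ are conformally invariant. We also use $D$ and $I$ for scalar functions, and write $\mathcal H_u$ for the space of $\varphi\in W^{1,2}_{\rm loc}(M_u)$ with $D(\varphi)+I(\varphi)<\infty$.

\begin{proposition}\label{prop:main}
Let $O\subset M$ be open. Equip $O$ with any smooth metric conformal to $g$, and compute all quantities in that metric. Then the following hold.
\begin{itemize}
\item On $O\cap M_u$,
\begin{equation}\label{eq:bochner}
 \Div\bigl(|du|^{n-2}A\nabla f\bigr)\geq|du|^{n-2}\bigl(\langle\Ric,P\rangle-\Lambda^2|du|^2\bigr).
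\end{equation}
\item There are Lipschitz functions $0\leq\theta_k\leq1$ with compact support in $M_u$ such that
\begin{equation}\label{eq:cutoff}
 \theta_k\to1\ \text{ pointwise on }M_u,\qquad D(\theta_k)\to0.
\end{equation}
\item For every Lipschitz function $\zeta$ with compact support in $O$,
\begin{equation}\label{eq:cacc}
 \int\bigl(|df|^2+\langle\Ric,P\rangle-\Lambda^2|du|^2\bigr)\zeta^2\dmu\leq(n-1)\int|d\zeta|^2\dmu.
\end{equation}
\item For every Lipschitz vector field $X$ with compact support in $O$,
\begin{equation}\label{eq:stress}
 \int\langle nP-\mathrm{Id},\nabla X\rangle\dmu=0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Write $Z=\nabla f$, $U_i=\partial_iu/|du|$, $h=\nabla du/|du|$ and $y=\sum_iZ_iU_i$. Here $\nabla du$ is the Hessian of $u$ as a map into $\Nr$. Note that $|y|^2=P(Z,Z)\leq|Z|^2$. The definition of $f$ and the equation give
\begin{equation}\label{eq:constraints}
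 \sum_j\langle h_{ij},U_j\rangle=Z_i,\qquad\tr h=-(n-2)y.
\end{equation}
We first derive a refined Kato inequality; see \cite{GMM} for sharp inequalities of this type for $p$-harmonic maps. Let $T_{ij}=Z_iU_j+Z_jU_i-\delta_{ij}y$. By \eqref{eq:constraints} and the symmetry of $h$,
\[
 \langle h,T\rangle=2|Z|^2+(n-2)|y|^2=|T|^2.
\]
Hence $|h-T|^2\geq0$ reads
\begin{equation}\label{eq:kato}
 |h|^2\geq2|Z|^2+(n-2)|y|^2.
\end{equation}

With $\tau=\tr\nabla du$ we have $\frac12\nabla|du|^2-\langle\nabla u,\tau\rangle=|du|^2AZ$. The Bochner formula for maps therefore gives
\[
 \Div\bigl(|du|^2AZ\bigr)=|\nabla du|^2-|\tau|^2+|du|^2\langle\Ric,P\rangle
 -\sum_{i,j}\langle R^{\Nr}(\partial_iu,\partial_ju)\partial_ju,\partial_iu\rangle.
\]
By the Gauss equation the last sum is at most $\Lambda^2|du|^4$. Thus
\[
 |du|^{2-n}\Div\bigl(|du|^{n-2}AZ\bigr)\geq|h|^2-(n-2)^2|y|^2+(n-4)A(Z,Z)+\langle\Ric,P\rangle-\Lambda^2|du|^2.
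\]
Since $A(Z,Z)=|Z|^2+(n-2)|y|^2$, inequality \eqref{eq:kato} shows that the first three terms on the right add up to at least $(n-2)(|Z|^2-|y|^2)\geq0$. This proves \eqref{eq:bochner}.

Let $\theta_k=\min\{1,(2+f/k)_+\}$ on $M_u$ and $\theta_k=0$ elsewhere. Since $du$ is continuous, $\theta_k$ has compact support in $M_u$. Testing \eqref{eq:bochner} on $(M,g)$ with $\theta_k$ gives
\[
 kD(\theta_k)=\frac1k\int_{\{-2k<f<-k\}}|du|^{n-2}|Z|^2\leq C\int_M|du|^{n-2}(1+|du|^2),
\]
and \eqref{eq:cutoff} follows.

Suppose first that $\zeta$ has compact support in $O\cap M_u$. Testing \eqref{eq:bochner} with $|du|^2\zeta^2$, we obtain
\[
 \int\bigl(2A(Z,Z)+\langle\Ric,P\rangle-\Lambda^2|du|^2\bigr)\zeta^2\dmu
 \leq-2\int\zeta A(Z,\nabla\zeta)\dmu
 \leq\int\bigl(\zeta^2A(Z,Z)+A(\nabla\zeta,\nabla\zeta)\bigr)\dmu.
\]
This implies \eqref{eq:cacc}. Next, the right-hand side of \eqref{eq:system} is normal to $\Nr$, so $\Div(|du|^nP)=\frac1n\nabla|du|^n$ on $O\cap M_u$. This is \eqref{eq:stress} for $X$ compactly supported in $O\cap M_u$.

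For general $\zeta$ and $X$, apply these two statements to $\theta_k\zeta$ and $\theta_kX$. On a compact set $K\subset O$ we have $\int_K|d\theta_k|^2\dmu\leq D(\theta_k)\sup_K|du|^2\to0$. We may thus pass to the limit, using Fatou's lemma for the term $|df|^2$.
\end{proof}

Since $d(|du|^{n/2}\zeta)=|du|^{n/2}(\frac n2\zeta\,df+d\zeta)$, estimate \eqref{eq:cacc} yields
\begin{equation}\label{eq:sobolev}
 \int_O\bigl|d(|du|^{n/2}\zeta)\bigr|^2\leq C(n,\Lambda)\int\Bigl(|d\zeta|^2+\bigl(|\Ric|+|du|^2\bigr)\zeta^2\Bigr)\dmu
\end{equation}
for Lipschitz $\zeta$ with compact support in $O\cap M_u$.

\begin{lemma}\label{lem:spectrum}
Let $u$ be nonconstant. Smooth elements with compact support in $M_u$ are dense in $\mathcal H_u$ and in $H_u$, and both spaces embed compactly into $L^2(\mu)$. The form $Q_u$ has discrete spectrum with respect to $I$, with $\Ind(u)$ negative and $\Nul(u)$ zero eigenvalues.
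\end{lemma}

\begin{proof}
The truncations $\min\{1,L/|V|\}V$ converge to $V$ as $L\to\infty$. If $V$ is bounded, then $\theta_kV\to V$ by \eqref{eq:cutoff}. Mollification inside $M_u$ now gives the density.

By density and \eqref{eq:sobolev}, the map $\varphi\mapsto|du|^{n/2}\varphi$, extended by zero outside $M_u$, is bounded from $\mathcal H_u$ to $W^{1,2}(M)$. Compactness follows from Rellich's theorem.

Finally, $dV=\nabla V+\II(du,V)$ and the Gauss equation give
\begin{equation}\label{eq:comparison}
 D(V)-3\Lambda^2I(V)\leq Q_u(V)\leq(n-1)D(V)+2\Lambda^2I(V),
\end{equation}
so the spectrum is discrete. A $C^1$ section over $M$ restricts to an element of $H_u$ with the same value of $Q_u$. Together with the density, this identifies $\Ind(u)$ with the number of negative eigenvalues.
\end{proof}

Part (ii) of the next lemma is due to Duzaar and Fuchs \cite{DF} for Euclidean domains. We include its short proof, which uses the point selection of Schoen \cite{Sch}. Part (iv) is a weak Sard property in the spirit of \cite{ABC}.

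\begin{lemma}\label{lem:eps}
There is $\eps_0>0$ such that the following hold for $x\in M$ and $s\leq r_M$.
\begin{itemize}
\item[(i)] If $s|du|\leq2$ on $B_s(x)$, then $\sup_{B_{s/2}(x)}|du|^n\leq Cs^{-n}\mu(B_s(x))$.
\item[(ii)] If $\mu(B_s(x))\leq\eps_0$, then $\sup_{B_{s/4}(x)}|du|^n\leq Cs^{-n}\mu(B_s(x))$.
\item[(iii)] If $\osc_Mu<1/\Lambda$ or $E(u)\leq\eps_0$, then $u$ is constant.
\item[(iv)] Let $S_u$ be the set of Lebesgue density points of $\{du=0\}$. For each component $u^\alpha$, the set $u^\alpha(S_u)\subset\R$ has measure zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:bochner}, the function $F=|du|^n$ satisfies $\Div(A\nabla F)\geq-C(1+|du|^2)F$ on $M_u$. Put $A=\mathrm{Id}$ outside $M_u$. For $\kappa>0$ the function $\max\{F,\kappa\}$ is Lipschitz on $M$ and satisfies the same inequality weakly. Apply the local maximum principle \cite[Theorem~4.1]{HanLin} and let $\kappa\to0$.

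(ii) Let $z$ maximize $(s-\dist(x,z))|du(z)|$ over $\overline{B_s(x)}$. Suppose that the maximum is at least $2$, and put $s'=1/|du(z)|$. Then $B_{s'}(z)\subset B_s(x)$ and $s'|du|\leq2$ on $B_{s'}(z)$. So (i) gives $1\leq C\eps_0$, which is false for small $\eps_0$. Hence $|du|\leq4/s$ on $B_{s/2}(x)$, and (i) applies on this ball.

(iii) Taking $\xi=u-u(x)$ in \eqref{eq:weak} gives $E(u)\leq\Lambda E(u)\osc_Mu$. If $E(u)\leq\eps_0$, then $\osc_Mu\leq C\eps_0^{1/n}$ by (ii), and it suffices to decrease $\eps_0$.

(iv) Let $x\in S_u$ and $F_s=\sup_{B_s(x)}F$. As $s\to0$, part (ii) gives
\[
 F_{s/4}\leq Cs^{-n}|B_s(x)\cap M_u|\,F_s=o(1)F_s.
\]
Thus $F_s$ decays faster than every power of $s$, and $\osc_{B_s(x)}u=o(s^n)$. Given $\kappa>0$, Vitali's lemma provides disjoint balls $B_{s_l}(x_l)$ such that the balls $B_{5s_l}(x_l)$ cover $S_u$ and $u$ oscillates by at most $\kappa s_l^n$ on each of them. The outer measure of $u^\alpha(S_u)$ is then at most $\kappa\sum_ls_l^n\leq C\kappa$.
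\end{proof}

We now come to the estimate on necks. The energy of the neck is not assumed to be small, and the constants do not depend on its length.

\begin{proposition}\label{prop:neck}
There is $\delta\in(0,r_M]$ with the following property. Let $x_0\in M$, $r=\dist(x_0,\cdot)$, $0<a<b\leq\delta$ and $\An=\{a<r<b\}$. Assume that
\begin{itemize}
\item $r|du|\leq\delta$ on $\An$;
\item $b^2\mu(B_b(x_0))\leq1$.
\end{itemize}
Set
\[
 t=\log\frac br,\qquad T=\log\frac ba,\qquad\ell=\min\{t,T-t\},\qquad\sigma=\frac2{n^2},\qquad\omega=e^{\sigma\ell},
\]
and let $\An'\subset\An$ be the set where $\dist(t,\{0,T/2,T\})<1$. Then
\begin{equation}\label{eq:decay}
 \omega r^2|du|^2\leq C\qquad\text{on }\An,
\end{equation}
and every Lipschitz function $\varphi$ satisfies
\begin{equation}\label{eq:hardy}
 \int_\An\omega\varphi^2\dmu\leq C\int_\An|du|^{n-2}|d\varphi|^2+C\int_{\An'}\omega\varphi^2\dmu.
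\end{equation}
\end{proposition}

\begin{proof}
Let $\hat g=r^{-2}g$. In geodesic polar coordinates $\hat g=dt^2+\gamma_t$, where $\gamma_t$ differs from the round metric of $\Sp^{n-1}$ by $O(r^2)$, together with its derivatives. Hence $e=\partial_t$ is a unit vector field for $\hat g$, and
\[
 |\hat\nabla e|_{\hat g}+\bigl|\Ric_{\hat g}-(n-2)(\hat g-dt^2)\bigr|_{\hat g}\leq C\delta^2,\qquad|du|_{\hat g}\leq\delta
 \qquad\text{on }\An.
\]
Let $\beta=|\partial_ru|^2/|du|^2\in[0,1]$. In the metric $\hat g$ we have $\beta=P(e,e)$, and $\langle\Ric,P\rangle\geq1-\beta-C\delta^2$ because $n\geq3$. So for Lipschitz $\zeta$ vanishing outside $\An$, estimate \eqref{eq:cacc} gives
\[
 \int(1-\beta)\zeta^2\dmu\leq(n-1)\int|d\zeta|_{\hat g}^2\dmu+C\delta^2\int\zeta^2\dmu.
\]
Since $n-1=n(1-\beta)+(n\beta-1)$, we deduce for small $\delta$ that
\begin{equation}\label{eq:cylinder}
 \int\zeta^2\dmu\leq2n\int|d\zeta|_{\hat g}^2\dmu+\Bigl|\int(n\beta-1)\zeta^2\dmu\Bigr|.
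\end{equation}
The two assertions come from two different estimates of the last term.

\emph{Proof of \eqref{eq:decay}.} Use \eqref{eq:stress} on $(M,g)$ with $X=\eta(r)r\nabla r$, and let $\eta$ tend to the characteristic function of $[0,s]$, where $s<b$. Since $\nabla(r\nabla r)=\mathrm{Id}+O(r^2)$ and $nP-\mathrm{Id}$ is trace free, we obtain the Pohozaev estimate
\[
 \Bigl|s\int_{\partial B_s(x_0)}(n\beta-1)|du|^n\Bigr|\leq Cs^2\mu(B_s(x_0))\leq C(s/b)^2.
\]
If $\zeta$ depends only on $t$, the last term in \eqref{eq:cylinder} is therefore at most $C\int_0^T\zeta^2e^{-2t}\,\mathrm dt$.

Following Agmon \cite{Ag}, we choose an exponential weight, $\zeta=\min\{\ell,1\}e^{\ell/(2n)}$. Then $2n|d\zeta|^2_{\hat g}\leq\zeta^2/n+C\mathbf 1_{\{\ell<1\}}$. Moreover $\mu(\{\ell<1\})\leq C$, since $|du|_{\hat g}\leq1$. Hence \eqref{eq:cylinder} yields
\[
 \int_\An e^{\ell/n}\dmu\leq C.
\]
If $\ell(x)\geq1$, the ball $B_{r(x)/2}(x)$ lies in $\{|t-t(x)|<1\}\subset\An$, and Lemma~\ref{lem:eps}(i) gives $(r|du|)^n\leq Ce^{-\ell/n}$ at $x$. If $\ell(x)<1$, the same bound holds by assumption. This is \eqref{eq:decay}.

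\emph{Proof of \eqref{eq:hardy}.} Let $w=e^{\pm\sigma t}$, and let $\eta$ be Lipschitz and vanish outside $\An$. We use \eqref{eq:stress} in the metric $\hat g$ with $X=w\eta^2e$. The derivative of $w$ contributes $\pm\sigma(n\beta-1)w\eta^2$, so
\[
 \sigma\Bigl|\int(n\beta-1)w\eta^2\dmu\Bigr|\leq2n\int w|\eta||d\eta|_{\hat g}\dmu+C\delta^2\int w\eta^2\dmu.
\]
Inserting $\zeta=w^{1/2}\eta$ in \eqref{eq:cylinder}, we find
\[
 \int w\eta^2\dmu\leq4n\int w|d\eta|^2_{\hat g}\dmu+\frac{2n}\sigma\int w|\eta||d\eta|_{\hat g}\dmu
 +\Bigl(n\sigma^2+\frac{C\delta^2}\sigma\Bigr)\int w\eta^2\dmu.
\]
Here $n\sigma^2<\frac14$. For small $\delta$, Young's inequality gives
\begin{equation}\label{eq:halfneck}
 \int w\eta^2\dmu\leq C\int w|d\eta|_{\hat g}^2\dmu.
\end{equation}
On each of the halves $\{t<T/2\}$ and $\{t>T/2\}$ of $\An$, the function $\omega$ is a constant multiple of one of the two weights $w$. Apply \eqref{eq:halfneck} to $\eta=\varphi\min\{1,\dist(t,\{0,T/2,T\})\}$, restricted to each half, and add. This gives
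\[
 \int_\An\omega\varphi^2\dmu\leq C\int_\An\omega r^2|d\varphi|^2\dmu+C\int_{\An'}\omega\varphi^2\dmu,
\]
and \eqref{eq:hardy} follows from \eqref{eq:decay}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}

Let $u$ be nonconstant and write $E=E(u)$. By Lemma~\ref{lem:eps}(iii) we have $1\leq CE$. We need a neck decomposition whose size is linear in $E$. The counting below is of the kind used for well-separated pair decompositions \cite{CK}.

\begin{lemma}\label{lem:decomposition}
There are a $1$-Lipschitz function $\rho\colon M\to(0,1]$ and at most $CE$ pairwise disjoint annuli $\An_l$ such that
\begin{itemize}
\item $\rho|du|\leq1$ on $M$;
\item each $\An_l$ satisfies the assumptions of Proposition~\ref{prop:neck}, and $\frac34r\leq\rho\leq r$ on $\An_l$, where $r$ is the distance to its centre;
\item $\int_{M\setminus\bigcup_l\An_l}\rho^{-n}\leq CE$.
\end{itemize}
\end{lemma}

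\begin{proof}
\emph{Step 1: the function $\rho$.} For a small constant $\eps\leq\eps_0$, let
\[
 s(x)=\max\{s\leq\delta:\mu(B_s(x))\leq\eps\}.
\]
This function is positive and $1$-Lipschitz. Choose points $x_1,x_2,\dots$, and write $s_j=s(x_j)$, so that $x_j$ minimizes $s$ on the compact set
\[
 \{x:\dist(x,x_i)\geq s(x)+s_i\text{ for all }i<j\}.
\]
The balls $B_{s_j}(x_j)$ are disjoint, and each has measure $\mu$ equal to $\eps$ or radius $\delta$. So the process stops after $J\leq CE$ steps. Put $d_{ij}=\dist(x_i,x_j)$ and note that $d_{ij}\geq s_i+s_j$ for $i\neq j$. Define
\[
 \rho(x)=\min_j\max\{s_j,\dist(x,x_j)\}.
\]
Given $x$, let $j$ be the first index with $\dist(x,x_j)<s(x)+s_j$. Then $x$ was admissible at step $j$, so $s_j\leq s(x)$ and $\rho(x)\leq2s(x)\leq2\delta$. Lemma~\ref{lem:eps}(ii) gives $\rho|du|\leq C\eps^{1/n}$. We fix $\eps$ so that $\rho|du|\leq\delta/2$.

\emph{Step 2: the annuli.} Let
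\[
 \mathcal R_j=\{s_j,\delta\}\cup\{d_{ij}:i\neq j,\ d_{ij}\leq\delta\}.
\]
Its least element is $s_j$. A \emph{gap} is a triple $(j,a,b)$, where $a<b$ are consecutive elements of $\mathcal R_j$ and $b>100a$. Its \emph{cluster} is $\mathcal C=\{i:d_{ij}\leq a\}$. For $i\in\mathcal C$ we have $s_i\leq a$, and for $i\notin\mathcal C$ we have $d_{ij}\geq b$.

Suppose that the clusters $\mathcal C$ and $\mathcal C'$ of two gaps $(j,a,b)$ and $(j',a',b')$ meet, with $a\leq a'$. Each $i\in\mathcal C$ then satisfies $d_{ij'}\leq3a'<b'$, so $\mathcal C\subset\mathcal C'$. Thus any two clusters are disjoint or nested, and there are fewer than $2J$ of them. For each cluster select one gap $(j,a,b)$, and set
\[
 \An^0=\{4a<r<b/4\},\qquad r=\dist(x_j,\cdot).
\]
Let $x\in\An^0$. Then $\frac34r\leq\dist(x,x_i)\leq\frac54r$ for $i\in\mathcal C$, and $\dist(x,x_i)>3r$ for $i\notin\mathcal C$. Hence $\frac34r\leq\rho(x)\leq r$ and $\mathcal C=\{i:\dist(x,x_i)\leq2\rho(x)\}$. In particular $x$ determines $\mathcal C$, so the selected annuli are disjoint.

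Let $(j',a',b')$ be any gap with the same cluster as the selected gap $(j,a,b)$. If the cluster is a singleton, the two gaps coincide. Otherwise $a=\max_{i\in\mathcal C}d_{ij}\leq2a'$. In both cases $d_{jj'}\leq a'$. Also $b\geq b'-a'\geq b'/2$, because $b$ equals $\delta$ or some $d_{ij}$ with $i\notin\mathcal C$. It follows that
\begin{equation}\label{eq:covered}
 \{9a'<\dist(x_{j'},\cdot)<b'/10\}\subset\An^0.
\end{equation}

\emph{Step 3: the complement.} Relabel the centres so that each $x_k$ is a centre farthest from $\{x_1,\dots,x_{k-1}\}$. Call this distance $\ell_k$, with $\ell_1=\infty$. The sequence $\ell_k$ is nonincreasing, and for every $R>0$ each centre lies within distance $R$ of $\{x_k:\ell_k>R\}$.

Apply this to $x_i\neq x_j$ with $R=d_{ij}/3$. We obtain two distinct centres $x_{k'}$ and $x_k$, say with $k'<k$, at mutual distance at most $5R$. Consequently
\begin{equation}\label{eq:scale}
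 \tfrac13d_{ij}<\ell_k\leq\tfrac53d_{ij},\qquad d_{kj}\leq\tfrac43d_{ij}.
\end{equation}

Now let $x$ lie in none of the annuli $\An^0$, and choose $j$ with $\rho(x)=\max\{s_j,\dist(x,x_j)\}$. Then $\mathcal R_j$ meets $[\rho(x)/100,100\rho(x)]$. This is clear if $\rho(x)=s_j$ or $\rho(x)\geq\delta$. Otherwise $\rho(x)=\dist(x,x_j)$ lies between two consecutive elements of $\mathcal R_j$. If they do not form a gap the claim is again clear, and if they do it follows from \eqref{eq:covered}.

In view of \eqref{eq:scale}, either $\rho(x)\geq\delta/100$, or $x$ belongs to one of the fewer than $2J$ sets
\[
 \{z:\dist(z,x_k)\leq10^3R,\ \rho(z)\geq10^{-3}R\},\qquad R\in\{s_k,\ell_k\},\quad R<\infty.
\]
The integral of $\rho^{-n}$ over each of these sets, and over $\{\rho\geq\delta/100\}$, is at most $C$. So its integral over the complement of the annuli $\An^0$ is at most $CE$.

\emph{Step 4: the Pohozaev condition.} For each selected gap let
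\[
 b^*=\max\{s\leq b/4:s^2\mu(B_s(x_j))\leq1\}.
\]
The annuli $\An_l$ are the nonempty sets among the $\{4a<r<b^*\}$. They satisfy the assumptions of Proposition~\ref{prop:neck}. A point $x\in\An^0$ removed in this step satisfies
\[
 1\leq r^2\mu(B_r(x_j))\leq2\rho(x)^2\mu\bigl(B_{3\rho(x)}(x)\bigr).
\]
By Fubini's theorem, the integral of $\rho^{-n}$ over all removed points is at most
\[
 2\int_M\rho(x)^{2-n}\mu\bigl(B_{3\rho(x)}(x)\bigr)\,\mathrm dx
 \leq C\int_M\int_M\dist(x,z)^{2-n}\,\mathrm dx\,\mathrm d\mu(z)\leq CE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Define $\omega$ on each $\An_l$ as in Proposition~\ref{prop:neck}, and set $\omega=1$ elsewhere. Then $\omega$ is Lipschitz, and by \eqref{eq:decay}
\begin{equation}\label{eq:weights}
 \rho|d\omega|\leq\omega,\qquad\omega\rho^2|du|^2\leq C\qquad\text{on }M.
\end{equation}
Let $\Omega=(M\setminus\bigcup_l\An_l)\cup\bigcup_l\An_l'$. On $\An_l$ the measure $\rho^{-n}\mathrm{dvol}$ is comparable to the product measure of $(0,T)\times\Sp^{n-1}$. Each annulus thus contributes at most $C$ to the following two integrals, and Lemma~\ref{lem:decomposition} gives
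\begin{equation}\label{eq:volume}
 \int_\Omega\rho^{-n}+\int_M\omega^{-n/2}\rho^{-n}\leq CE.
\end{equation}

For $\varphi\in C_c^\infty(M_u)$ set
\[
 \Psi\coloneqq\rho\,\omega^{1/2}|du|^{n/2}\varphi.
\]
We apply \eqref{eq:sobolev} with $\zeta=\rho\omega^{1/2}\varphi$, then \eqref{eq:weights}, and then \eqref{eq:hardy} on the disjoint annuli $\An_l$:
\begin{equation}\label{eq:transfer}
\begin{split}
 \int_M\bigl(|d\Psi|^2+\Psi^2\bigr)
 &\leq C\int_M\omega\rho^2|d\varphi|^2\dmu+C\int_M\omega\varphi^2\dmu\\
 &\leq CD(\varphi)+C\int_\Omega\omega\varphi^2\dmu
 =CD(\varphi)+C\int_\Omega\rho^{-2}\Psi^2.
\end{split}
\end{equation}

For $\lambda\geq0$, let $\nu(\lambda)$ be the number of eigenvalues at most $\lambda$ of $D$ with respect to $I$ on the scalar space $\mathcal H_u$. By Lemma~\ref{lem:spectrum} there is a subspace of $C_c^\infty(M_u)$ of dimension $\nu(\lambda)$ on which
\[
 D(\varphi)\leq(1+\lambda)I(\varphi)=(1+\lambda)\int_M\omega^{-1}\rho^{-2}\Psi^2.
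\]
The map $\varphi\mapsto\Psi$ is linear and injective. By \eqref{eq:transfer}, Lemma~\ref{lem:CLR} applies to the image of this subspace with
\[
 q=C\rho^{-2}\bigl((1+\lambda)\omega^{-1}+\mathbf 1_\Omega\bigr).
\]
Together with \eqref{eq:volume}, this gives $\nu(\lambda)\leq C(1+\lambda)^{n/2}E$.

Finally, $H_u\subset(\mathcal H_u)^N$. By \eqref{eq:comparison} and the min-max principle, $Q_u$ has at most $N\nu(\lambda+3\Lambda^2)$ eigenvalues not exceeding $\lambda$. This proves \eqref{eq:weyl}, and \eqref{eq:linear} is the case $\lambda=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}}

The following estimate is related to the stability inequality of Fardoun and Regbaoui \cite[Proposition~2.1]{FR} for maps with small range. Here the range is arbitrary, and we localize in the target instead.

\begin{lemma}\label{lem:target}
Let $u$ be a regular $n$-harmonic map, and let $U\subset\R$ be open with finite measure $|U|$. Then
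\[
 \int_{\{u\in U^N\}}|du|^n|V|^2\leq C|U|\bigl(D(V)+I(V)\bigr)\qquad\text{for all }V\in H_u.
\]
\end{lemma}

\begin{proof}
By density we may take $V$ smooth with compact support in $M_u$. The function $h(s)=|U\cap(-\infty,s)|$ is Lipschitz, nondecreasing and bounded by $|U|$, and $h'=1$ on $U$. Choosing $\xi^\alpha=h(u^\alpha)|V|^2$ in \eqref{eq:weak}, we get
\[
 \int_M|du|^{n-2}|V|^2\sum_\alpha h'(u^\alpha)|du^\alpha|^2
 \leq\sqrt N\,|U|\Bigl(2\int_M|du|^{n-1}|V||dV|+\Lambda I(V)\Bigr).
\]
The integrand on the left is nonnegative and equals $|du|^n|V|^2$ where $u\in U^N$. The first term in the bracket is at most $D(V)+I(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
At least one $v_i$ is nonconstant. Otherwise (B1), (B3) and the connectedness of $M$ would give $\osc_Mu_k\to0$, contrary to Lemma~\ref{lem:eps}(iii). Set
\[
 Y\coloneqq\bigsqcup_i\bigl(\{dv_i\neq0\}\setminus\Sigma_i\bigr),\qquad H_\infty\coloneqq\bigoplus_iH_{v_i}.
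\]
Let $Q_\infty$ and $I_\infty$ be the direct sums of the forms of the $v_i$. Denote the objects associated with $u_k$ by $Q_k$, $D_k$, $I_k$ and $\mu_k$.

Points have zero $W^{1,2}$ capacity. Hence, by Lemma~\ref{lem:spectrum}, smooth sections with compact support in $Y$ are dense in $H_\infty$. For the same reason, every $W^{1,2}_{\rm loc}$ section over $Y$ for which the integrals \eqref{eq:DI} are finite belongs to $H_\infty$.

By (B2), on each compact subset of $Y$ the maps $\Phi_k^i$ combine to an embedding $\Phi_k$ into $M$ for large $k$. For $i\geq1$ we compute in the metrics $(r_k^i)^{-2}(\Phi_k^i)^*g$, which converge locally smoothly to the Euclidean metric. This is allowed by conformal invariance.

\emph{Step 1: the upper bound for $\lambda_j(u_k)$.} Let $V$ be a smooth section with compact support in $Y$. Let $V_k$ be the orthogonal projection of $V\circ\Phi_k^{-1}$ onto $T_{u_k}\Nr$, extended by zero. By (B1), $Q_k(V_k)\to Q_\infty(V)$ and $I_k(V_k)\to I_\infty(V)$. Since $V\mapsto V_k$ is linear, density and the min-max principle give
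\begin{equation}\label{eq:upper}
 \limsup_{k\to\infty}\lambda_j(u_k)\leq\lambda_j^\infty.
\end{equation}

\emph{Step 2: no mass is lost.} Let $V_k\in H_{u_k}$ satisfy $D_k(V_k)+I_k(V_k)\leq1$. We claim that for every $\kappa>0$ there is a compact set $K\subset Y$ with
\begin{equation}\label{eq:tight}
 \limsup_{k\to\infty}\int_{M\setminus\Phi_k(K)}|V_k|^2\,\mathrm d\mu_k\leq C\kappa.
\end{equation}
By Lemma~\ref{lem:eps}(iv), applied on each $M_i$, there is an open set $U\subset\R$ with $|U|<\kappa$ such that
\[
 v_i(S_{v_i}\cup\Sigma_i)\subset U^N\qquad\text{for all }i.
\]
Lemma~\ref{lem:target} gives
\begin{equation}\label{eq:inU}
 \int_{\{u_k\in U^N\}}|V_k|^2\,\mathrm d\mu_k\leq C\kappa.
\end{equation}
Choose $K_i$ as in (B3) for $W=U^N$. For $\tau>0$ set
\[
 K=\bigsqcup_i\bigl(K_i\cap\{|dv_i|\geq\tau\}\bigr),\qquad
 G_k^i=K_i\cap\{|dv_i|<\tau\}\cap\{u_k\circ\Phi_k^i\notin U^N\}.
\]
For large $k$, the set $M\setminus\Phi_k(K)$ is covered by $\{u_k\in U^N\}$ and the sets $\Phi_k^i(G_k^i)$.

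Almost every point of $K_i\cap\{dv_i=0\}$ belongs to $S_{v_i}$. At such a point $u_k\circ\Phi_k^i$ converges to a point of the open set $U^N$. Therefore
\[
 \limsup_{k\to\infty}|G_k^i|\leq\bigl|K_i\cap\{0<|dv_i|<\tau\}\bigr|,
\]
and the right-hand side tends to zero with $\tau$.

On a fixed neighbourhood of $K_i$, the gradients of $u_k\circ\Phi_k^i$ and the curvatures of the rescaled metrics are bounded. Apply \eqref{eq:sobolev}, extended by density, to the components of $V_k\circ\Phi_k^i$ multiplied by a fixed cutoff function. It shows that
\[
 \Psi_k^i\coloneqq|d(u_k\circ\Phi_k^i)|^{n/2}\,V_k\circ\Phi_k^i
\]
is bounded in $W^{1,2}$ near $K_i$, and hence in $L^{2n/(n-2)}(K_i)$. By H\"older's inequality,
\[
 \int_{\Phi_k^i(G_k^i)}|V_k|^2\,\mathrm d\mu_k=\int_{G_k^i}|\Psi_k^i|^2\leq C'|G_k^i|^{2/n},
\]
where $C'$ is independent of $k$ and $\tau$. Taking $\tau$ small and adding \eqref{eq:inU}, we obtain \eqref{eq:tight}.

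\emph{Step 3: the lower bound for $\lambda_j(u_k)$.} Pass to a subsequence along which $\lambda_j(u_k)$ tends to its lower limit $\lambda_*$. Let $V_k^1,\dots,V_k^j$ be $I_k$-orthonormal eigensections for the first $j$ eigenvalues. By \eqref{eq:upper} and \eqref{eq:comparison}, the numbers $D_k(V_k^l)$ are bounded.

On compact subsets of $Y$ the weights converge uniformly to positive limits. So, along a further subsequence, $V_k^l\circ\Phi_k\to V^l$ weakly in $W^{1,2}_{\rm loc}(Y)$ and strongly in $L^2_{\rm loc}(Y)$. By lower semicontinuity, $V^l\in H_\infty$.

For $c\in\R^j$ put $V_k=\sum_lc_lV_k^l$ and $V=\sum_lc_lV^l$. By \eqref{eq:tight},
\[
 I_\infty(V)=\lim_{k\to\infty}I_k(V_k)=|c|^2.
\]
The curvature integrand in \eqref{eq:Q} is bounded in absolute value by $2\Lambda^2|du_k|^n|V_k|^2$, so \eqref{eq:tight} shows that its integral converges as well. The other two terms in \eqref{eq:Q} are nonnegative, and they are weakly lower semicontinuous on each compact subset of $Y$. Hence
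\[
 Q_\infty(V)\leq\liminf_{k\to\infty}Q_k(V_k)\leq\lambda_*|c|^2.
\]
Thus $V^1,\dots,V^j$ span a $j$-dimensional space on which $Q_\infty\leq\lambda_*I_\infty$, and so $\lambda_j^\infty\leq\lambda_*$. With \eqref{eq:upper}, this proves \eqref{eq:spectral}.

If $\lambda_j^\infty\neq0$, then $\lambda_j(u_k)$ has the same sign for large $k$. Applying this to the negative eigenvalues of $Q_\infty$ and to its first positive eigenvalue gives \eqref{eq:stability}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{ABC} G.~Alberti, S.~Bianchini and G.~Crippa, Structure of level sets and Sard-type properties of Lipschitz maps, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013).

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju, A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields, \emph{J. ACM} 42 (1995).

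\bibitem{CT} S.-Y. Cheng and J.~Tysk, Schr\"odinger operators and index bounds for minimal submanifolds, \emph{Rocky Mountain J. Math.} 24 (1994).

\bibitem{DGR} F.~Da Lio, M.~Gianocca and T.~Rivi\`ere, Morse index stability for critical points to conformally invariant Lagrangians, arXiv:2212.03124.

\bibitem{DL} G.~Di Matteo and T.~Lamm, Energy identities, no-neck convergence and min-max constructions for $n$-harmonic maps, arXiv:2612.37362.

\bibitem{DF} F.~Duzaar and M.~Fuchs, On removable singularities of $p$-harmonic maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 385--405.

\bibitem{EM} N.~Ejiri and M.~Micallef, Comparison between second variation of area and second variation of energy of a minimal surface, \emph{Adv. Calc. Var.} 1 (2008).

\bibitem{FR} A.~Fardoun and R.~Regbaoui, Regularity and uniqueness of $p$-harmonic maps with small range, arXiv:1203.2101.

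\bibitem{GMM} A.~Gastel, K.~Mazowiecka and M.~Mi\'skiewicz, Vectorial Kato inequality for $p$-harmonic maps with optimal constant, arXiv:2503.05038.

\bibitem{HanLin} Q.~Han and F.~Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, 2011.

\bibitem{HL} J.~Hirsch and T.~Lamm, Index estimates for sequences of harmonic maps, arXiv:2212.13808.

\bibitem{LS} D.~Levin and M.~Solomyak, The Rozenblum--Lieb--Cwikel inequality for Markov generators, \emph{J. Anal. Math.} 71 (1997).

\bibitem{LY} P.~Li and S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983).

\bibitem{MMS} D.~Martino, K.~Mazowiecka and A.~Schikorra, Existence of nontrivial $n$-harmonic maps via min-max methods, arXiv:2601.05700.

\bibitem{Sch} R.~Schoen, Analytic aspects of the harmonic map problem, in \emph{Seminar on nonlinear partial differential equations}, MSRI Publ. 2, Springer, 1984.

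\bibitem{WW} C.~Wang and S.~W. Wei, Energy identity for $m$-harmonic maps, \emph{Differential Integral Equations} 15 (2002).

\bibitem{Yin} H.~Yin, Generalized neck analysis of harmonic maps from surfaces, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\end{thebibliography}

\end{document}
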